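# A free boundary problem for the Cantelli conjecture: rigidity of analytic solutions and a counterexample in the Schwartz class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantelli conjectured that if $X,Y$ are independent standard Gaussian variables and $\varphi\ge0$, then $X+\varphi(X)Y$ is Gaussian only for constant $\varphi$. We show that, among Lipschitz functions, the conjecture changes from false to true between $C^\infty$ and real-analytic regularity. It holds for every real-analytic Lipschitz function. It fails for a function that differs from a constant by a Schwartz function. The counterexample comes from a heat equation with two kinds of boundaries, an oscillating inner one and an outer one given by an obstacle. The outer boundary is shown to be $C^\infty$, including at the extinction point.

**Keywords:** Cantelli conjecture; Free boundary problem; Traveling wave; Null controllability; Asymptotic behavior

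## 1. Introduction

Many characterizations of the Gaussian law say that only linear operations preserve it. One of the oldest questions of this kind was raised by Cantelli [3] in 1918. Let $X,Y$ be independent standard Gaussian variables and let $\varphi\ge0$. Can $X+\varphi(X)Y$ be Gaussian without $\varphi$ being constant? The assertion that it cannot is known as the Cantelli conjecture. In modeling terms, it says that a level-dependent volatility is always visible in the law after one step.

Tortorici, Tricomi, and Letac and Malliavin found necessary conditions on $\varphi$, and Dudley presented the question as an unsolved problem; see [9, Section 1.1]. De Meyer, Roynette, Vallois, and Yor [5] obtained a Gaussian sum with a random volatility which is not a function of $X$. Later, Kleptsyn and Kurtzmann [9] disproved the conjecture for measurable functions. Their example is discontinuous along a fat Cantor set, and they expected regularity of $\varphi$ to restore the conjecture. Their main tool is Root's barrier, which is the free boundary of an obstacle problem; see Cox and Wang [4], and Bayraktar and Bernhardt [1] for its continuity.

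However, these works do not say how much regularity is needed, and we know of no regularity class in which the conjecture has been proved. In this paper, we obtain two complementary answers.

- If $\varphi$ is Lipschitz and real-analytic, the conjecture is true (Theorem 6.2).
- For every $\sigma>0$, it fails for some positive $\varphi$ such that $\varphi-\sigma$ is a Schwartz function (Theorem 5.3).

Thus no bounds on finitely many derivatives of unrestricted size, nor boundedness of all of them, can replace analyticity.

The construction has a parallel in the corporate bond model of Dong, Liang, and Brauner [6]. They face two boundaries of different kinds, and keep them apart uniformly in the approximation parameter, so that each can be treated alone after a cut-off. Here, a column on which the solution stays positive separates an oscillating boundary from an obstacle boundary. As in [6], we also use penalization, a weighted moving frame, and comparison with traveling waves. The error caused by the oscillation is removed with Jones' heat kernel supported in a strip [8]. Smoothness at extinction requires a degenerate profile, of the type found by Herrero and Velázquez [7] for the supercooled Stefan problem.

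The paper is arranged as follows. Section 2 reduces the question to a PDE and constructs an initial profile. Section 3 studies a fast free boundary through traveling waves. Section 4 gives estimates for the obstacle problem and introduces the oscillating boundary. The counterexample is obtained in Section 5, and rigidity is proved in Section 6.

## 2. The Model

### 2.1. Notation

Let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ for $t>0$, $p_t=0$ for $t\le0$, and $\gamma=p_1$. Write $P_t$ for the heat semigroup, and
$$\mathcal L=\partial_t-\tfrac12\partial_x^2,\qquad \mathcal PS(x,t)=\iint p_{t-s}(x-y)S(y,s)\,dy\,ds.$$
We fix a smooth nondecreasing $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

The maximum principle is used in the following form, on a rectangle or a horizontal strip. If $z$ is bounded, continuous and locally $W^{2,1}_2$, if $\mathcal Lz\le0$ a.e. on $\{z>0\}$, and if $z\le0$ on the parabolic boundary, then $z\le0$.

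### 2.2. The PDE problem

We write $\varphi^2=\sigma^2-\vartheta$.

**Lemma 2.1.** Let $\vartheta<\sigma^2$ be bounded and measurable. Suppose that some $U\in L^1(\mathbb R^2)$ vanishes outside a horizontal strip and satisfies, in distributions,
$$\mathcal LU=\gamma(x)\big(1_{\{t>\vartheta(x)\}}-1_{\{t>0\}}\big).\tag{2.1}$$
Then $X+\varphi(X)Y\sim N(0,1+\sigma^2)$.

*Proof.* The function $e^{i\xi x+\xi^2t/2}$ solves the adjoint equation and is bounded on the strip. Testing (2.1) against it gives $\int\gamma e^{i\xi x}(e^{\xi^2\vartheta/2}-1)\,dx=0$. Multiplying by $e^{-\sigma^2\xi^2/2}$, we get $Ee^{i\xi(X+\varphi(X)Y)}=e^{-(1+\sigma^2)\xi^2/2}$. ∎

### 2.3. The initial profile

Fix $0<m\le1/4$. Given functions $b_1,\dots,b_4$ and $a\in\mathbb R^4$, put
$$b_a=\sum_i a_ib_i,\qquad V_a=\int_0^mP_sb_a\,ds,\qquad\Theta_a=V_a/\gamma.$$

**Lemma 2.2.** There are $R>2$, $x_0>R+2$, $a^0\in(0,\infty)^4$, and smooth even $b_i\ge0$ supported in $(-R+1,R-1)$, such that $\Theta=\Theta_{a^0}$ has the following properties.

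(i) The map $J:a\mapsto(\Theta_a^{(i)}(x_0))_{0\le i\le3}$ is invertible, $Ja^0=(1,0,0,0)$, and $\Theta^{(4)}(x_0)<0$.

(ii) $\Theta'>0$ on $[R-1,x_0)$ and $\Theta'<0$ on $(x_0,\infty)$.

(iii) $\Theta<1/100$ on $[-R,R]$.

*Proof.* Let $G=\int_0^mp_s\,ds$ and $\alpha^2=(1-m)/m$. Laplace's method gives $G(z)\sim2m^2z^{-2}p_m(z)$ as $\operatorname{Re}z\to\infty$ with $\operatorname{Im}z$ bounded. Moreover,
$$z/m\le-G'(z)/G(z)\le z/m+C\qquad(z>0).\tag{2.2}$$
For $x_c=(1-m)x_0+c$, let $E_c$ be the multiple of $[G(x-x_c)+G(x+x_c)]/\gamma(x)$ with $E_c(x_0)=1$. As $x_0\to\infty$,
$$E_c(x_0+y)\to\exp(-\alpha^2y^2/2+cy/m)$$
in $C^\infty_{\rm loc}$, locally uniformly in $c$.

Take $c_i=m\alpha(2i-5)/\sqrt3$ and $R=x_{c_4}+2$. Let $b_i$ be an even bump supported within $1/x_0$ of $\pm x_{c_i}$, normalized so that the corresponding $\Theta$ equals $1$ at $x_0$. That function is then an average of the $E_c$ with $|c-c_i|\le1/x_0$.

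The four limits have independent $3$-jets at $y=0$, by Vandermonde's determinant. Their combination with weights $(1,3,3,1)/8$ is
$$e^{-\alpha^2y^2/2}\cosh^3(\alpha y/\sqrt3)=1-\alpha^4y^4/36+\cdots,$$
whose derivative has the sign of $-y$. Hence, for large $x_0$, the vector $a^0=J^{-1}(1,0,0,0)$ is positive, (i) holds, and (ii) holds on any prescribed bounded range of $y=x-x_0$.

By (2.2), the logarithmic derivative of $G(x-x_c)/\gamma(x)$ is $-\alpha^2y+O(1)$ for $x>x_c$. The term $G(x+x_c)/\gamma(x)$ decreases for $x>0$. On $[R-1,x_0]$, this term and its derivative are $O(e^{-x_0})$ times the first term. This proves (ii) for large $|y|$.

Finally, $G\le G(0)$ gives $E_c\le\exp(-m(1-m)x_0^2/2+O(x_0))$ on $[-R,R]$, whence (iii). ∎

We now fix $y_1\in(0,1)$, $A\ge1$, and a closed ball $\mathcal A\subset(0,\infty)^4$ centered at $a^0$, such that for all $a\in\mathcal A$,
$$\Theta_a\ge\tfrac12,\quad -A\le\Theta_a^{(4)}\le-1/A\quad\text{if }|x-x_0|\le y_1;\qquad\Theta_a\le\tfrac1{100}\quad\text{if }|x|\le R.\tag{2.3}$$

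## 3. Traveling Wave Approximation

Suppose that $\mathcal Lw=-(\gamma+r)1_{\{w>0\}}$. The rescaled function
$$w(x_*+\ell x,\,t_0+\tau t)\big/\big(\tau\gamma(x_*)\big)\tag{3.1}$$
solves an equation of the same type for $\mathcal L_\mu=\partial_t-\frac\mu2\partial_x^2$, with $\mu=\tau/\ell^2$. This section treats the case of small $\mu$.

**Assumption 3.1.** On $[-1,1]\times[0,\infty)$, the function $w\ge0$ is locally $W^{2,1}_p$ for all $p<\infty$, and
$$\mathcal L_\mu w=-(f(x)+r(x,t))1_{\{w>0\}},\qquad\{w>0\}=\{t<\theta(x)\}.$$
Here $f,r$ are smooth, $r$ vanishes near the graph of $\theta$, and $\theta$ is $\mu^{-2}$-Lipschitz. With $\Phi=w(\cdot,0)/f$ and some constant $K$,
$$\|f\|_{C^3}+\|\Phi\|_{C^2}\le K,\quad \min(f,\Phi,|\Phi'|)\ge1/K,\quad0\le-w_t\le K,\quad\|r\|_{C^1}\le\mu.$$

**Lemma 3.2.** If $\mu\le\mu_0(K)$, then $\theta\in C^\infty(-\frac12,\frac12)$. If also $r=0$, then $|\theta^{(k)}|\le C_k\mu^{-n_k}$ on $[-\frac14,\frac14]$. Here $n_k$ depends only on $k$, and $C_k$ on $K$ and finitely many derivatives of $f$.

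*Proof.* By reflection, assume $\Phi'<0$. We have $w\le C$ and $|w_{xx}|\le C/\mu$, so $|w_x|\le C\mu^{-1/2}$. Also $\theta\ge K^{-3}$.

We first bound the slope from below, by the test function argument of Caffarelli [2]. For small $\nu=\nu(K)$ and small $s>0$, put
$$\hat w(x,t)=(1+\nu s)\frac{f(x)}{f(x+s)}\,w(x+s,t-\nu s),\qquad |x|\le\tfrac34,\ t\ge\nu s.$$
At $t=\nu s$, we have $\hat w-w\le-s/K^2+C\nu s\le0$. Everywhere, $\hat w-w\le Cs\mu^{-1/2}$. On $\{\hat w>0\}$,
$$\mathcal L_\mu(\hat w-w)\le-\nu sf+Cs\sqrt\mu\le-\nu s/2K.$$
For $|x_1|\le\frac12$, the maximum principle therefore applies to $\hat w-w-\nu s(x-x_1)^2/(2K\mu)$. It gives $\hat w\le w$ at $x=x_1$, so $\theta(x_1+s)\le\theta(x_1)-\nu s$. The free boundary is thus a curve $x=\beta(t)$ with $\mu^2\le-\beta'\le1/\nu$.

The rest is the classical Stefan bootstrap [11]. Divide $x,t,w$ by $\mu$, which turns $\mathcal L_\mu$ into $\mathcal L$ and keeps $\beta'$, $w_t$, $w_{xx}$ bounded. In the coordinate $x-\beta(t)$, the function $w_x$ solves an equation with bounded drift and zero boundary data. By the boundary $W^{2,1}_p$ estimate [10, Chapter IV], $w_{xx}$ and $w_t$ are Hölder continuous up to the curve. Since $w=w_x=0$ there, $w_t=0$ and $w_{xx}=2f$ on it.

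The same estimate now applies to $w_t$. Differentiating $w_x(\beta(t),t)=0$ gives $\beta'=-w_{xt}/2f$, so $\beta'$ is Hölder continuous. Each use of the boundary Schauder estimate for $w_t$ then improves $\beta'$ by half a derivative. If $r=0$, the constants are independent of $\mu$, and undoing the dilation gives $|\beta^{(k)}|\le C_k\mu^{1-k}$. Inverting $\beta$ completes the proof. ∎

To remove the negative powers of $\mu$, we attach a traveling wave to a smooth approximate solution $v$ with $v_t<0$. Given a smooth curve $t=\phi(x)$, put
$$\zeta=\frac{\phi(x)-t}{\mu\phi'(x)^2},\qquad D=\phi'\partial_x-2\phi''\zeta\partial_\zeta,\qquad g(x)=v_t(x,\phi(x)).$$
A direct computation gives
$$\mathcal L_\mu\big[\mu\phi'^2L(x,\zeta)\big]=-\Big[\partial_\zeta+\tfrac12(\partial_\zeta+\mu D+\mu\phi'')(\partial_\zeta+\mu D+2\mu\phi'')\Big]L.\tag{3.2}$$
The leading operator $\partial_\zeta+\frac12\partial_\zeta^2$ maps the space $e^{-2\zeta}\mathbb R[\zeta]$ onto itself, with kernel spanned by the wave $e^{-2\zeta}$. Hence there is a unique $L^N=\sum_{j\le N}\mu^jL_j$, with each $L_j(x,\cdot)$ in this space, such that (3.2) vanishes through order $\mu^N$ and
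$$L_0=-\tfrac12g\,e^{-2\zeta},\qquad\partial_\zeta L_j(x,0)=0\quad(j\ge1).$$
Its coefficients are polynomials in $g$, $\phi'$ and their derivatives.

Set $\mathcal N[\phi]=\mu\phi'^2L^N(x,0)$, and define
$$v(x,\phi_0)=0,\qquad v(x,\phi_{n+1})=-\mathcal N[\phi_n],\qquad\theta_N=\phi_N.\tag{3.3}$$
This recursion commutes with the rescaling (3.1). It involves no division by $\phi'$, so it also makes sense at a critical point.

**Lemma 3.3.** For every $k\ge1$ there is $N$ with the following property. Let Assumption 3.1 hold with $r=0$. Let $v$ be smooth on $[-1,1]\times[0,T]$, $T=K+1$, with
$$v(\cdot,0)=w(\cdot,0),\qquad\mathcal L_\mu v=-f+O(\mu^N).$$
Suppose that each derivative of $v$ and $f$ is bounded independently of $\mu$. Then, as $\mu\to0$,
$$\|\theta_N\|_{C^k}=O(1),\qquad\|\theta-\theta_N\|_{C^k[-1/4,1/4]}=O(\mu^k).$$

*Proof.* Since $v_t=-f+O(\mu)$, the recursion is well defined, and $\phi_{n+1}-\phi_n=O(\mu^{n+1})$ in each $C^i$. Thus $\theta_N$ is bounded in each $C^i$, and $\theta_N=\Phi+o(1)$ in $C^1$. Also $\varrho=v(x,\theta_N)+\mathcal N[\theta_N]$ is $O(\mu^{N+1})$ in $C^2$. With $\phi=\theta_N$, define
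$$w_N=\big(v+\mu\phi'^2L^N-\varrho\big)1_{\{t<\phi\}}.$$
Both $w_N$ and $\partial_tw_N$ vanish on the curve, so $w_N$ is $C^1$. Below the curve,
$$\mathcal L_\mu w_N=-f+O(\mu^N),\qquad-\partial_tw_N=-g(1-e^{-2\zeta})+O(\mu\min(\zeta,1))>0,$$
and therefore $w_N>0$ there.

It follows that $z=w-w_N$ satisfies $\pm\mathcal L_\mu z\le C\mu^N$ on $\{\pm z>0\}$. Moreover $z$ is bounded, and $z(\cdot,0)=O(\mu^N)$. Comparison with
$$C\mu^N(1+t)+Ce^t\cosh(x/\sqrt\mu)/\cosh(1/\sqrt\mu)$$
gives $z=O(\mu^N)$ for $|x|\le\frac12$, $t\le T$. Integrating the equation for $z$ in time, we find
$$f\cdot(\min(\theta,T)-\theta_N)=\tfrac\mu2\,\partial_x^2\!\int_0^Tz\,dt+O(\mu^N).$$
Mollify this identity at scale $\mu^{N/3}$. The Lipschitz bound on $\theta$ yields $\theta-\theta_N=O(\mu^{N/3-2})$ on $[-\frac14,\frac14]$. Interpolation with the $C^{k+1}$ bound of Lemma 3.2 gives the result for large $N$. ∎

## 4. Penalized Problem and Approximating Boundary

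From now on $\varepsilon>0$ is small. Constants do not depend on $\varepsilon$ unless we say so. The separating column is
$$\Pi=\{(x,t):\ \big||x|-x_0\big|\le y_1,\ 0\le t\le\varepsilon/4\}.$$
A triple $(a,\rho,r)$ is *admissible* if $a\in\mathcal A$, the functions $\rho(x)$ and $r(x,t)$, $t\ge0$, are smooth and even in $x$, and
$$\operatorname{supp}r\subset\Pi,\quad\|r\|_{C^6}\le\varepsilon^2,\quad|\rho^{(k)}|\le\varepsilon^2e^{-x^2}\ (k\le6),\quad w_0:=\varepsilon V_a+\rho\ge0.$$
Put $q=\gamma-\varepsilon b_a+r$ and $\bar q=q/\gamma$. Then $|\bar q-1|\le\frac14$, $|\nabla\bar q|\le1$, and $|w_0^{(k)}|\le C\varepsilon e^{-x^2}$ for $k\le6$. Consider
$$\mathcal Lw=-q\,1_{\{w>0\}},\qquad w\ge0,\qquad w(\cdot,0)=w_0.\tag{4.1}$$

The penalized equation $\mathcal Lw=-q\,\chi(w/\delta)$ has a solution between $0$ and $\sup w_0$, locally bounded in $W^{2,1}_p$ uniformly in $\delta$. A limit as $\delta\to0$ solves (4.1). By the maximum principle, the bounded solution is unique and depends continuously on $(w_0,q)$ in the uniform norm, on bounded time intervals.

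### 4.1. Estimates on the solution

**Lemma 4.1.** For admissible data:

(i) $\{w>0\}=\{t<\theta(x)\}$ for an even $1$-Lipschitz $\theta$, with $0\le\theta\le C\varepsilon e^{-x^2/4}$, and $\theta\le\varepsilon/8$ on $[-R,R]$;

(ii) $0\le-w_t\le C\gamma$;

(iii) $\theta$ depends continuously on the data, locally uniformly in $x$.

*Proof.* Choose a smooth positive $h_1$ with $h_1\ge8\Theta_a$ for all $a\in\mathcal A$. We take it equal to $1/8$ on $[-R,R]$, and to a multiple of $e^{-x^2/4}$ near infinity. Let $h=\varepsilon h_1$ and $B=\gamma(h-t)_+^2/4h$. Then $B(\cdot,0)\ge w_0$, $B_t\ge-\gamma/2$, and $|B_{xx}|\le C(1+x^2)h\gamma\le C\varepsilon\gamma$. Hence $\mathcal LB\ge-q$ and $w\le B$.

Extend $w$ to $-\frac14\le t\le0$ by $w_0+\frac12\int_t^0p_{1+s}\,ds$. There $\mathcal Lw=-\frac12(\gamma+w_0'')\ge-q(\cdot,0)$. The weighted moving frame
$$w^\kappa(x,t)=e^{\kappa x+\kappa^2(1+t)/2}\,w(y,t),\qquad y=x+\kappa(1+t),$$
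commutes with $\mathcal L$. We claim that
$$e^{5s}w^\kappa(x,t)\le w(x,t-s)\qquad(t\ge0,\ |\kappa|\le s\le\tfrac14).\tag{4.2}$$
At $t=0$, the left side exceeds $w_0$ by at most $C\varepsilon se^{-2x^2/3}$, and the right side exceeds it by at least $se^{-2x^2/3}/C$. Where $w^\kappa>0$, we have $t<h(y)$, so $t\le1$ and $t|x+y|\le C\varepsilon$. At such points,
$$\mathcal L(e^{5s}w^\kappa)=-e^{5s-\kappa t(x+y)/2}\gamma(x)\bar q(y,t)\le-e^{4s}\gamma(x)\bar q(y,t)\le-q(x,(t-s)_+).$$
The maximum principle proves (4.2).

Thus $w_t\le0$, and $w(x,t)=0$ implies $w(x',t+s)=0$ whenever $|x'-x|\le s\le\frac14$. Together with $w\le B$, this proves (i).

Let $v^0$ solve $\mathcal Lv^0=-q$ with $v^0(\cdot,0)=w_0$, so that $v^0\le w$. Put $\Psi=(2+t)p_{1+t}$. Since $\mathcal L\Psi=p_{1+t}\ge|r_t|$, comparison gives $-v^0_t\le\Psi$. The maximum principle therefore applies to
$$w(x,t)-w(x,t+s)-\int_t^{t+s}\Psi(x,t')\,dt'.$$
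Hence $-w_t\le\Psi$, and $\Psi\le C\gamma$ on $\{t<h\}$. This proves (ii).

For (iii), let the data converge, and let $\theta_*$ be a subsequential limit of the free boundaries. Passing to the limit in (4.1) gives $1_{\{t<\theta_*\}}=1_{\{t<\theta\}}$ a.e., so $\theta_*=\theta$. ∎

Next we construct a smooth function that agrees with $w$ away from the free boundary. Let $c_0=\min(1/8A,(y_1/2)^4)$ and
$$p^\sharp_t(z)=p_t(z)\,\chi\Big(\frac{2\varepsilon z^4}{c_0t}-1\Big),\qquad v=v^0+p^\sharp*\big(q\,1_{\{w=0,\ t>0\}}\big),\tag{4.3}$$
where the convolution is in space and time.

**Lemma 4.2.** The function $v$ is smooth on $\mathbb R\times[0,2\varepsilon]$, and $v\le w$. Equality holds at $(x,t)$ if $w>0$ on
$$\{(x',s):\ s>0,\ \varepsilon(x-x')^4<c_0(t-s)\}.$$
In the $C^4$ norm with respect to $x$ on $|x-x_0|\le y_1$,
$$\partial_t(v/\gamma)=-1+O(\varepsilon),\qquad v/\gamma=\varepsilon\Theta_a-t+O(\varepsilon^2).\tag{4.4}$$
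In particular, $w>0$ on $\Pi$.

*Proof.* By Duhamel's formula, $w$ is given by (4.3) with $p$ in place of $p^\sharp$. Since $p^\sharp\le p$, with equality for $\varepsilon z^4\ge c_0t$, we get $v\le w$ and the criterion for equality.

On the support of $p^\sharp$, we have $z^2/t\ge(c_0/2\varepsilon t)^{1/2}$. So $p^\sharp$ is smooth across $t=0$, and each of its derivatives is $O(\varepsilon^2)$ for $t\le2\varepsilon$. The same holds for the convolution.

Finally, $v^0=O(\varepsilon)$ in $C^6$ with respect to $x$, and $v^0_t=-q+\frac12v^0_{xx}$. This gives (4.4). Positivity on $\Pi$ follows from (2.3) and evenness. ∎

### 4.2. The approximating inner boundary

Let $Q=[-R,R]\times[-m,\varepsilon/8]$. The next lemma is a variant of the construction in [8].

**Lemma 4.3.** There is a linear map $e\mapsto d$ from $L^\infty(Q)$ to $C(\mathbb R^2)$, preserving evenness in $x$, such that
$$\mathcal Ld=e,\qquad d=\mathcal Pe\ \text{ for }t\le\varepsilon/8,\qquad d=0\ \text{ for }t\ge\varepsilon/4.$$
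If $e_j\to0$ weakly-$*$, then $d_j\to0$ in $C^\infty_{\rm loc}(\{|x|>R\})$. Moreover, $e^{x^2}\partial_x^kd_j(x,0)\to0$ uniformly on $|x|\ge R+1$, for every $k$.

*Proof.* Take a cut-off $\omega(t)$, equal to $1$ for $t\le\varepsilon/6$ and to $0$ for $t\ge\varepsilon/4$, with $|\omega^{(n)}|\le C_\varepsilon^{n+1}(n!)^{3/2}$. For $-m\le s\le\varepsilon/8<t$, put
$$\Gamma(x,t,s)=\sum_{n\ge0}\frac{(2x^2)^n}{(2n)!}\,\partial_t^n\Big[\frac{\omega(t)}{\sqrt{2\pi(t-s)}}\Big].$$
The series converges locally uniformly with all derivatives, and $\mathcal L\Gamma=0$. It equals $p_{t-s}(x)$ for $t\le\varepsilon/6$, and we extend it to $t\le\varepsilon/8$ by that formula. Set $d(x,t)=\iint_Q\Gamma(x-y,t,s)e(y,s)\,dy\,ds$.

In each convergence statement, the relevant kernels form a relatively compact subset of $C(Q)$; at infinity this uses $m\le1/4$. Weak-$*$ convergence is uniform on such a subset. ∎

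Let $\mathcal K$ be the compact convex set of even $1$-Lipschitz functions $[-R,R]\to[0,\varepsilon/8]$. Fix an even cut-off $\eta_0$, supported in $(-R,R)$ and equal to $1$ on $|x|\le R-\frac12$. Fix also even mollifiers $\varsigma_j$ with shrinking supports. For $(a,\theta)\in\mathcal A\times\mathcal K$, large $j$, and $|x|\le R$, define
$$\lambda_j=\chi\Big(j\Big[\sin^2\frac{\pi\varepsilon b_a}{2\gamma}-\sin^2jx\Big]\Big),\qquad\vartheta_j=(1-\lambda_j)\big[\eta_0(\theta*\varsigma_j)+(1-\eta_0)\theta\big]-m\lambda_j.$$
The curve $\vartheta_j$ oscillates between the levels $-m$ and $\theta$. It is smooth on $|x|\le R-\frac12$, and equals $\theta$ near $\pm R$. The error it creates is
$$e_j=\gamma1_{\{t>\vartheta_j\}}-\varepsilon b_a1_{\{t>-m\}}-(\gamma-\varepsilon b_a)1_{\{t>\theta\}}\qquad(|x|\le R),$$
which is supported in $Q$.

Let $d_j$ be given by Lemma 4.3. Let $\eta$ be an even cut-off, equal to $1$ for $|x|\le x_0-y_1$ and to $0$ for $|x|\ge x_0+y_1$. Put
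$$\rho=(1-\eta)\,d_j(\cdot,0),\qquad r=-\eta'\partial_xd_j-\tfrac12\eta''d_j.\tag{4.5}$$
Then $\mathcal L(\eta d_j)=e_j+r$. Finally, let $S_j=\gamma1_{\{|x|\le R,\ \vartheta_j<t<0\}}$.

**Lemma 4.4.** Fix $\varepsilon$ and take $j$ large. For all $(a,\theta)\in\mathcal A\times\mathcal K$, the triple $(a,\rho,r)$ is admissible and depends continuously on $(a,\theta)$. Moreover,
$$w_0=\eta\,\varepsilon V_a+(1-\eta)\,\mathcal PS_j(\cdot,0),\qquad\iint S_j\le C\varepsilon,\qquad\iint_{t<-m/2}S_j\ge\varepsilon/C.\tag{4.6}$$

*Proof.* Suppose that $(a_j,\theta_j)\to(a,\theta)$ as $j\to\infty$. By equidistribution of $jx$, we have $\lambda_j\to\varepsilon b_a/\gamma$ weakly-$*$, and $\{0<\lambda_j<1\}$ has measure tending to zero. Therefore
$$e_j=(\gamma\lambda_j-\varepsilon b_a)1_{\{-m<t<\theta\}}+o(1)\quad\text{in }L^1(Q),$$
and $e_j\to0$ weakly-$*$. By compactness, this convergence is uniform on $\mathcal A\times\mathcal K$. Lemma 4.3 gives the required smallness of $\rho$ and $r$.

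For $t<0$, we have $e_j=S_j-\varepsilon b_a1_{\{t>-m\}}$. This yields (4.6), and in particular $w_0\ge0$. For fixed $j$, the error $e_j$ depends continuously on $(a,\theta)$ in $L^1$, so continuity also follows from Lemma 4.3. ∎

## 5. Main Results

### 5.1. Existence

Fix a small $\varepsilon$, and then $j$ as in Lemma 4.4.

**Theorem 5.1.** There is $(a,\theta)\in\mathcal A\times\mathcal K$, with $a=a^0+O(\varepsilon)$, having the following properties.

(i) The free boundary of (4.1) with data (4.5) coincides with $\theta$ on $[-R,R]$. We denote it by $\theta$ on all of $\mathbb R$.

(ii) The function (4.3) satisfies $\partial_x^iv(x_0,\varepsilon)=0$ for $0\le i\le3$.

(iii) Let $\vartheta=\vartheta_j$ on $[-R,R]$ and $\vartheta=\theta$ elsewhere. Then (2.1) has an integrable solution supported in a strip.

*Proof.* Given $(a,\theta)$, solve (4.1) with data (4.5). Let $\theta^{\rm new}$ be the restriction of its free boundary to $[-R,R]$, and put
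$$a^{\rm new}=a-\varepsilon^{-1}J^{-1}\big(\partial_x^i(v/\gamma)(x_0,\varepsilon)\big)_{0\le i\le3}.$$
By Lemma 4.1, $\theta^{\rm new}\in\mathcal K$. By (4.4) and Lemma 2.2(i), $a^{\rm new}=a^0+O(\varepsilon)\in\mathcal A$. The map is continuous by Lemmas 4.1(iii) and 4.4 and formula (4.3). Schauder's theorem gives a fixed point, which satisfies (i) and (ii).

Define $U=\mathcal PS_j$ for $t\le0$ and $U=w+\eta d_j$ for $t\ge0$. By (4.6), the two formulas agree at $t=0$. The function $U$ is integrable and supported in a strip, and (2.1) is clear for $t<0$. For $t>0$, the positivity of $w$ on $\Pi$ gives $r1_{\{w>0\}}=r$. Hence
$$\mathcal LU=-(\gamma-\varepsilon b_a)1_{\{t<\theta\}}-r+(e_j+r)=\gamma\big(1_{\{t>\vartheta\}}-1\big).\qquad∎$$

### 5.2. Properties of the free boundary

**Theorem 5.2.** If $\varepsilon$ is small enough, the function $\vartheta$ of Theorem 5.1 belongs to the Schwartz class.

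*Proof.* By evenness and the definition of $\vartheta_j$, it suffices to study $\theta$ on $[R-\frac12,\infty)$. We apply Section 3 through (3.1) in three regions. In each, $K$ is independent of $\varepsilon$ and $\mu\le C\varepsilon$. The bounds on $w_t$ and on the Lipschitz constant of $\theta$ come from Lemma 4.1, since $\mu\le\ell$ in each case.

**Case 1: the tail.** For large $x$, we have $w_0=\mathcal PS_j(\cdot,0)$. This is a positive mixture of kernels $p_s(x-x')$ with $|x'|\le R$ and $s\le m$. By (4.6),
$$w_0\ge\varepsilon e^{-(x+R)^2/m}/C.$$
The kernels with $s\le m/4$ contribute at most $C_k\varepsilon x^ke^{-2(x-R)^2/m}$ to $|w_0^{(k)}|$. The others satisfy $|\partial_x^kp_s|\le C_kx^kp_s$. Also $-w_0'\ge(x-R)w_0/m$.

Hence there is $R_*>x_0+2$, independent of $\varepsilon$, such that for $x\ge R_*-1$,
$$|w_0^{(k)}|\le C_kx^kw_0,\qquad(w_0/\gamma)'\le-x\,w_0/\gamma.$$
For $x_*\ge R_*$, take $t_0=0$, $\ell=1/x_*$ and $\tau=w_0(x_*)/\gamma(x_*)\le C\varepsilon e^{-x_*^2/2}$. Assumption 3.1 holds, so $\theta$ is smooth near $x_*$.

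As $x_*\to\infty$, apply Lemma 3.3, in the rescaled variables, with the approximate solution
$$\sum_{i\le N}\Big(\frac\mu2\Big)^i\partial_x^{2i}\Big[\frac{t^i}{i!}\,w(\cdot,0)-\frac{t^{i+1}}{(i+1)!}\,f\Big].$$
We obtain $\theta^{(k)}(x_*)=O(\tau x_*^k)=O(x_*^ke^{-x_*^2/2})$ for every $k$.

**Case 2: the extinction point.** Write $y=x-x_0$ and $\hat\Theta=v(\cdot,\varepsilon)/(\varepsilon\gamma)$. By Theorem 5.1(ii), (2.3) and (4.4), the $3$-jet of $\hat\Theta$ at $x_0$ vanishes, and $-2A\le\hat\Theta^{(4)}\le-1/2A$ for $|y|\le y_1$. Moreover,
$$v/\gamma=\varepsilon\hat\Theta+(\varepsilon-t)(1+O(\varepsilon)),\tag{5.1}$$
with the error measured in $C^4$. Thus $w\ge v>0$ when $|y|\le y_1$ and $0\le t<\varepsilon(1-Ay^4)$.

We claim that
$$w=v\quad\text{for }|y|\le y_1/2,\quad0\le t<\varepsilon(1-8Ay^4).\tag{5.2}$$
Indeed, let $(x_0+y',s)$ belong to the set in Lemma 4.2. The choice of $c_0$ gives $|y'|\le y_1$ and
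$$A\varepsilon y'^4\le8A\varepsilon y^4+8A\varepsilon(y-y')^4<(\varepsilon-t)+(t-s).$$
So $w>0$ at that point, and (5.2) follows.

The smooth function $\mathcal Lv+\gamma$ therefore vanishes in the part $t>\varepsilon/4$ of the region (5.2). Hence it vanishes to infinite order at the tip $(x_0,\varepsilon)$.

Fix $y_2\le y_1/3$ with $100Ay_2^4\le1$. For $0<|y_*|\le y_2$, take
$$x_*=x_0+y_*,\qquad\ell=|y_*|/2,\qquad\tau=\varepsilon y_*^4,\qquad t_0=\varepsilon-50A\tau.$$
Then $r=0$ for $t\ge t_0$, and $w=v$ on the initial segment, by (5.2). By (5.1), Assumption 3.1 holds with $\mu=4\varepsilon y_*^2$. So $\theta$ is smooth for $0<|y|\le y_2$.

Now keep $\varepsilon$ and $j$ fixed, and let $y_*\to0$. By Theorem 5.1(ii), each derivative of the rescaled $v$ stays bounded. It solves $\mathcal L_\mu v=-f$ up to $O(\mu^N)$ for every $N$. So Lemma 3.3 applies.

In the original variables, (3.3) defines $\theta_N$ as a smooth function on a full neighborhood of $x_0$. Indeed, $v_t<0$ there, and by induction $\phi_n(x_0)=\varepsilon$ and $\phi_n'(x_0)=0$, because $\mathcal N[\phi_n]$ contains the factor $\phi_n'^2$. For $i\le k$ and $N=N(k)$, Lemma 3.3 gives
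$$(\theta-\theta_N)^{(i)}(x_*)=O(\tau\ell^{-i}\mu^k)\longrightarrow0\qquad(y_*\to0).$$
As $\theta$ is continuous, it is $C^k$ near $x_0$, for every $k$.

**Case 3: the remaining points.** Let $R-\frac12\le x_*\le R_*$ and $|x_*-x_0|\ge y_2$. Take $t_0=0$, $\ell=y_2/2$ and $\tau=\varepsilon$. We have $w_0/(\varepsilon\gamma)=\Theta+O(\varepsilon)$ in $C^2$, and $|\Theta'|$ is bounded below on these intervals by Lemma 2.2(ii). The function $r$ is $O(\varepsilon^2)$ in $C^1$, and it vanishes near the free boundary because $w>0$ on $\Pi$. Lemma 3.2 shows that $\theta$ is smooth near $x_*$. ∎

**Theorem 5.3.** Let $\sigma>0$ and $\delta>0$. There is a positive, even, nonconstant function $\varphi$ such that $\varphi-\sigma$ is a Schwartz function, $\sup|\varphi-\sigma|\le\delta$, and
$$X+\varphi(X)Y\sim N(0,1+\sigma^2).$$

*Proof.* The function $\vartheta$ satisfies $-m\le\vartheta\le C\varepsilon$. It is positive at $x_0$ and tends to zero at infinity, so it is not constant. Choose $m$ and then $\varepsilon$ small, and put $\varphi=\sqrt{\sigma^2-\vartheta}$. Lemma 2.1 and Theorems 5.1 and 5.2 give the result. ∎

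## 6. Asymptotic Behavior and Rigidity

In this section, $\varphi$ is Lipschitz and real-analytic on $\mathbb R$, and $X+\varphi(X)Y$ is Gaussian. Put $\sigma^2=E\varphi(X)^2$ and $\vartheta=\sigma^2-\varphi^2$, so that $E\vartheta(X)=0$. Computing the Laplace transform gives
$$\int\gamma(x)\,e^{\lambda x-\lambda^2(1+\vartheta(x))/2}\,dx=1\tag{6.1}$$
for real $\lambda$. Letting $\lambda\to\infty$ shows that $\vartheta\ge-1$. Hence $\vartheta$ is bounded and Lipschitz, and (6.1) holds for all complex $\lambda$.

**Lemma 6.1.** $\vartheta(x)\to0$ as $|x|\to\infty$.

*Proof.* For real $\lambda$, the integrand of (6.1) defines a probability measure
$$\pi_\lambda(dx)=\gamma(x-\lambda)e^{-\lambda^2\vartheta(x)/2}\,dx.$$
Integrating over $|x-\lambda|\le\lambda^{-2}$ gives
$$\vartheta(\lambda)\ge-C\lambda^{-2}\log|\lambda|\qquad(|\lambda|\ge2).\tag{6.2}$$

Next we examine the zeros of $1+\vartheta$. If $x_1\ne0$ were one, the interval $|x-x_1|\le\lambda^{-2}$ would have unbounded mass as $\lambda x_1\to\infty$. If $1+\vartheta=O(x^4)$ at the origin, the interval $[\lambda^{-1/2},2\lambda^{-1/2}]$ would have unbounded mass. By analyticity and (6.2), it follows that $1+\vartheta\ge c\min(x^2,1)$ for some $c>0$.

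Consequently $\pi_\lambda(|x|\le\lambda^{2/3})\to0$ as $\lambda\to+\infty$. Also $\pi_\lambda(\vartheta>\lambda^{-3/2})\le e^{-\sqrt\lambda/2}$. With (6.2), these bounds show that $\lambda\vartheta\to0$ in $\pi_\lambda$-probability.

Replacing $\lambda$ by $\lambda+i\xi$ in (6.1), we get
$$\int e^{i\xi(x-\lambda-\lambda\vartheta)+\xi^2\vartheta/2}\,d\pi_\lambda=e^{-\xi^2/2}.$$
So the law of $x-\lambda$ under $\pi_\lambda$ converges to $N(0,1)$.

Suppose that $\vartheta(\lambda_n)\ge\delta>0$ along a sequence $\lambda_n\to\infty$. Then $\vartheta\ge\delta/2$ on an interval of fixed length around $\lambda_n$. The $\pi_{\lambda_n}$-measure of that interval tends to zero, a contradiction. Together with (6.2), this proves the claim at $+\infty$. Reflection gives it at $-\infty$. ∎

**Theorem 6.2.** If $\varphi$ is Lipschitz and real-analytic on $\mathbb R$, and $X+\varphi(X)Y$ is Gaussian, then $\varphi$ is constant.

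*Proof.* Suppose not. Since $\vartheta$ has mean zero and vanishes at infinity, it has a maximum $M>0$. By analyticity, this is attained at finitely many points $x_1<\dots<x_n$. Put $\psi=(M-\vartheta)/2$. By (6.1),
$$\int\gamma(x)e^{i\xi x-\xi^2\psi(x)}\,dx=e^{-(1+M)\xi^2/2}.$$

Take $\xi=se^{-i\omega}$ with $s\to\infty$. We choose first $\omega>0$ and then $\delta>0$ small, and set
$$I_l=\int_{-\delta}^{\delta}\gamma(x_l+y)\,e^{i\xi y-\xi^2\psi(x_l+y)}\,dy.$$
Since $\psi\ge M/4$ near infinity, we have $\sum_le^{i\xi x_l}I_l=O(e^{-cs^2})$. Each zero of $\psi$ has finite order, so $|I_l|\le e^{o(s)}$. As $|e^{i\xi x_l}|=e^{sx_l\sin\omega}$, it follows that
$$|I_n|\le e^{-cs}\quad\text{for large }s.\tag{6.3}$$
We contradict this by evaluating $I_n$. Write $\psi(x_n+y)=\kappa y^{2k}(1+O(y))$ with $\kappa>0$.

If $k=1$, substitute $y=z/s$. By dominated convergence, $sI_n$ tends to a nonzero Gaussian integral, contrary to (6.3).

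If $k\ge2$, substitute $y=\varrho z$, where $\varrho=(2k\kappa\xi)^{-1/(2k-1)}$. The exponent becomes $\Lambda F_\varrho(z)$, with
$$\Lambda=\xi\varrho,\qquad F_\varrho(z)=iz-\frac{z^{2k}}{2k}\big(1+O(\varrho z)\big).$$
Here $|\Lambda|\to\infty$, $|\Lambda|=o(s)$, and $\arg\Lambda=-\omega'$ with $\omega'=\omega(2k-2)/(2k-1)$.

Let $\beta=\pi/(4k-2)$. The points $z_+=e^{i\beta}$ and $z_-=-e^{-i\beta}$ are simple critical points of $F_0$. On the line $\operatorname{Im}z=\sin\beta$, the critical points of $\operatorname{Re}z^{2k}$ are those where $\arg z$ is an odd multiple of $\beta$. At such a point,
$$\operatorname{Re}z^{2k}=\pm|z|^{2k-1}\sin\beta,\qquad|z|\le1,$$
with $|z|=1$ only at $z_\pm$, where the sign is negative. Thus $\operatorname{Re}F_0$ attains its maximum on this line exactly at $z_\pm$. Both maxima are nondegenerate, since $\operatorname{Re}F_0''(z_\pm)=-(2k-1)\sin\beta$.

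Moreover, $\operatorname{Im}F_0(z_\pm)=\pm(1-\frac1{2k})\cos\beta$. For small $\omega$, the function $\operatorname{Re}(e^{-i\omega'}F_0)$ therefore has a unique maximum on the line, at $z_+$.

Let $z_\varrho=z_++O(\varrho)$ be the nearby critical point of $F_\varrho$. By analyticity, we may move the contour to the part of the horizontal line through $z_\varrho$ on which $|\varrho z|\le\delta$. The two connecting arcs contribute $O(e^{-cs^2})$. For large $|z|$ on the new contour, $\operatorname{Re}(e^{-i\omega'}F_\varrho)\le-c|z|^{2k}$. Laplace's method now gives
$$|I_n|\sim C\,|\varrho|\,|\Lambda|^{-1/2}\exp\operatorname{Re}\big(\Lambda F_\varrho(z_\varrho)\big)=e^{o(s)},\qquad C>0.$$
This contradicts (6.3). ∎

**Remark 6.3.** The Lipschitz assumption is used only to obtain the decay in Lemma 6.1. Classes strictly between $C^\infty$ and real-analytic, such as the Gevrey and quasianalytic classes, are not decided here.
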